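\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{definition}{Definition}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{abstract}
Let $X_{r,d}$ be the Kontsevich space of genus zero stable maps of degree $d$ to $\PP^r$. Its cone of effective divisors was computed by Coskun, Harris and Starr for $r\geq d$. We compute it for $r=d-1$ and every $d\geq 3$. The cone is simplicial, and it is generated by the boundary divisors and by one more divisor, defined in terms of the secant spaces of the curve. The same method gives a bound on the effective classes of $X_{r,d}$ for every $r\geq 2$. As an application we show that the anticanonical class of $X_{r,d}$ is pseudoeffective for only finitely many pairs with $2\leq r<d$.
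\end{abstract}
\title[The effective cone of rational curves in $\PP^{d-1}$]{Invariants of binary forms and the effective cone of the space of degree $d$ rational curves in $\PP^{d-1}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Kontsevich space $X_{r,d}=\overline{M}_{0,0}(\PP^r,d)$ compactifies the space of rational curves of degree $d$ in $\PP^r$. Coskun, Harris and Starr \cite{CHS} proved that for $r\geq d$ its effective cone does not depend on $r$, and that it is generated by the boundary divisors and by the divisor of degenerate curves of $X_{d,d}$. When $r<d$ the degenerate curves no longer form a divisor. The problem of finding the extremal rays in this range is stated by Chen and Coskun in the introduction of \cite{CC}. To our knowledge it has been solved only for $d\leq 4$, see \cite[Theorem 1.2 and Section 3]{CC}.

In this article we solve the problem for $r=d-1$ in every degree. The cone is again simplicial, and the generator $\Sigma$ that is not a boundary divisor depends on the parity of $d$. If $d=2N$, it consists of the curves that have an $N$-secant $(N-2)$-plane. If $d=2N-1$, a general curve has exactly one such plane, and $\Sigma$ consists of the curves for which this plane meets a fixed linear space of codimension $N-1$. This is Theorem \ref{thm:cone}, whose proof occupies section 3.

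The arguments of \cite{CHS} and \cite{CC} rely on the construction of moving curves. We work instead with the equation of a divisor, which is an $SL(2)$-invariant of $r+1$ binary forms, and we write it in the coordinates given by Hermite interpolation. Its order of vanishing along the boundary is then controlled by its degrees in the interpolation data and by an inequality of Keel and McKernan \cite{KM} on configurations of points on a line. For $r=d-1$ the estimate becomes sharp if one takes as interpolation nodes the points of Sylvester's canonical form.

In section 4 another choice of the nodes gives a bound on the effective classes of $X_{r,d}$ for every $r\geq 2$, Theorem \ref{thm:bound}. For $2\leq r\leq d-2$ we obtain only necessary conditions, and we do not determine the cone. Section 5 applies these results to the anticanonical class. This class is big whenever $r\geq d$, while Theorem \ref{thm:anti} shows that it is not even pseudoeffective if $r<d$ and $d\geq 24$. Section 6 contains some concluding remarks.

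\section{Notations.}
We work over $\C$ and we always assume $r\geq 2$ and $d\geq 3$. By $X_{r,d}$ we mean the coarse moduli space. We denote by $H$ the class of the prime divisor of maps whose image meets a fixed linear space of codimension two. For $1\leq i\leq d-1$ we denote by $\Delta_i=\Delta_{d-i}$ the boundary divisor whose general point has two components, of degrees $i$ and $d-i$. Sums of boundary divisors run over $1\leq i\leq d/2$. The cone $\Eff(X_{r,d})\subset N^1(X_{r,d})_\R$ is the one spanned by the effective divisors. The following facts are well known.

\begin{prop}\label{prop:known} Let $X=X_{r,d}$.
\begin{enumerate}
\item $X$ is a normal $\Q$-factorial projective variety. The maps without automorphisms form a smooth fine moduli space, whose complement has codimension at least two. In this open set, a one-parameter smoothing of a map with one node is transverse to the boundary if its total space is smooth.
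\item The classes $H,\Delta_1,\ldots,\Delta_{\lfloor d/2\rfloor}$ are a basis of $\operatorname{Pic}(X)_\Q=N^1(X)_\Q$.
\item One has $\displaystyle -K_X=\frac{(r+1)(d+1)}{2d}H-\sum\Big(\frac{(r+1)i(d-i)}{2d}-2\Big)\Delta_i$.
\end{enumerate}
\end{prop}
We refer to \cite{FP}, \cite{P2} and \cite[Proposition 2]{P1} for the proofs.

Let $S_e$ be the space of polynomials in $x$ of degree at most $e$. We regard them as binary forms of degree $e$, so that $SL(2)$ acts on $S_e$. We put $x_0=\infty$, and for $g\in S_e$ we write $g(x_0)$ for the coefficient of $x^e$. Let $E=\C^{r+1}$ and $W=E\otimes S_d$. An element $f\in W$ is written either as $f=\sum_{l=0}^d f_lx^l$, with $f_l\in E$, or as the list of its coordinates $f^0,\ldots,f^r\in S_d$. We set $c_+=\max(c,0)$.

\begin{definition}
An {\em invariant} of degree $m\geq 1$ is a non zero homogeneous polynomial $F$ of degree $m$ on $W$ that is fixed by $SL(2)$. For $1\leq i\leq d-1$ give the weight $(i-l)_+$ to the coordinates of $f_l$. We denote by $v_i(F)$ the least weight of a monomial of $F$, and we set
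$$b_i(F)=\frac{2d}{m}\,v_i(F)-i^2.$$
\end{definition}
An invariant satisfies
\begin{equation}\label{eq:affine} F(f(x+\tau))=F(f),\qquad F(f(\tau x))=\tau^{md/2}F(f).\end{equation}
Moreover, for any power series $a(t)=\sum_l a_l(t)x^l$ with values in $W$ one has
\begin{equation}\label{eq:arc}\ord_{t=0}F\Big(\sum_l t^{(i-l)_+}a_l(t)x^l\Big)\geq v_i(F),\end{equation}
and equality holds if $a(0)$ lies outside a hypersurface that depends only on $F$ and $i$.

The elements of $W$ whose coordinates have a common zero on $\PP^1$ form a subset of codimension $r\geq 2$. The other ones map onto the complement of the boundary in $X_{r,d}$, with the orbits of $GL(2)$ as fibers, and this map is a principal bundle over the locus of maps without automorphisms. Hence every invariant $F$ defines an effective divisor $D_F$ without boundary components, and every prime divisor outside the boundary has this form. For example $\Res(f^0,f^1)$ is an invariant of degree $2d$, and its divisor has class $H$.

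Assume now $r=d-1$. To $f\in W$ we associate the linear form
$$p_f\in S_d^*,\qquad p_f(g)=\det(f^0,\ldots,f^{d-1},g),$$
where determinants of $d+1$ elements of $S_d$ are taken in the monomial basis. The map $f\mapsto p_f$ is equivariant, surjective and homogeneous of degree $d$, and it vanishes only in codimension two. If $p_f\neq 0$, its kernel is spanned by the coordinates of $f$. We will use the following classical result of Sylvester and Macaulay, see \cite[Theorem 1.44]{IK}.

\begin{prop}\label{prop:sylvester} Let $n=\lfloor d/2\rfloor+1$. For a general $p\in S_d^*$ there exist $K\in S_n$ and $L\in S_{d+2-n}$ such that $\ker p=K\cdot S_{d-n}+L\cdot S_{n-2}$.
\end{prop}

If $d=2N$, the catalecticant of $p\in S_d^*$ is $\Cat(p)=\det\big(p(x^{j+l})\big)_{0\leq j,l\leq N}$. If $d=2N-1$, the canonizant $\Can(p)\in S_N$ is the determinant of the matrix whose rows are $\big(p(x^{j+l})\big)_{0\leq l\leq N}$, for $0\leq j\leq N-1$, and $(1,x,\ldots,x^N)$. Both are $SL(2)$-equivariant, and one has $\Can(p)\cdot S_{N-1}\subseteq\ker p$.

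\section{The effective cone of $X_{d-1,d}$.}
We first define the divisor $\Sigma=D_{F_0}$ on $X_{d-1,d}$. If $d=2N$ we set
$$F_0(f)=\Cat(p_f),\qquad \deg F_0=2N(N+1).$$
It vanishes when $K\cdot S_N\subseteq\ker p_f$ for some non zero $K\in S_N$, that is, when some divisor of degree $N$ on the curve is contained in an $(N-2)$-plane.

If $d=2N-1$ we put $K=\Can(p_f)$ and we define $F_0$ by the identity
\begin{equation}\label{eq:defF0}\det(K,xK,\ldots,x^{N-1}K,f^0,\ldots,f^{N-2},g)=F_0(f)\,p_f(g),\qquad g\in S_d.\end{equation}
The first $d$ columns belong to $\ker p_f$, so this defines a regular function where $p_f\neq 0$, and hence a polynomial on $W$. It is fixed by $SL(2)$ and its degree is $N^2d+(N-1)-d=N(N-1)(2N+1)$. Outside a set of codimension two, it vanishes exactly when the $(N-2)$-plane spanned by the divisor of $K$ meets the linear space defined by the first $N-1$ coordinates. We will see in Step 6 that $F_0\neq0$ in both cases.

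We also define numbers $\sigma_i=\sigma_{d-i}$ by
\begin{equation}\label{eq:sigma}
\sigma_i=\begin{cases}
\dfrac{i(d-i)}{d+2} & \text{if $d$ and $i$ are even,}\\[3mm]
\dfrac{i(d-i)-1}{d+2} & \text{if $d$ is even and $i$ is odd,}\\[3mm]
\dfrac{i\big((d^2-2)(d-i)-d\big)}{(d^2-1)(d+2)} & \text{if $d$ is odd and $i$ is even.}
\end{cases}
\end{equation}
For odd $d$ exactly one of $i$ and $d-i$ is even, so every $\sigma_i$ is defined. Our main result is the following.

\begin{thm}\label{thm:cone} For every $d\geq 3$, $\Eff(X_{d-1,d})$ is the simplicial cone generated by $\Sigma$ and by $\Delta_1,\ldots,\Delta_{\lfloor d/2\rfloor}$. One has
$$\Sigma\equiv\frac{\deg F_0}{2d}\Big(H-\sum\sigma_i\Delta_i\Big).$$
Hence a class $\lambda H-\sum\lambda_i\Delta_i$ belongs to $\Eff(X_{d-1,d})$ if and only if $\lambda\geq 0$ and $\lambda_i\leq\sigma_i\lambda$ for all $i$.
\end{thm}
The proof takes six steps. The first three hold for any $r\geq 2$ and will be used again in section 4.

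\vskip2mm
\paragraph{\bf Step 1. The class of the divisor of an invariant.}
\begin{prop}\label{prop:class} If $F$ is an invariant of degree $m$, then $b_i(F)=b_{d-i}(F)$ and
$$D_F\equiv\frac{m}{2d}\Big(H-\sum b_i(F)\Delta_i\Big).$$
\end{prop}
\begin{proof}
The quotient $\varphi=F^{2d}/\Res(f^0,f^1)^m$ is a rational function on $X_{r,d}$, so
$$2d\,D_F-mH+\sum\ord_{\Delta_i}(\varphi)\Delta_i\equiv 0.$$
Fix $1\leq i\leq d-1$. For $a=\sum a_lx^l\in W$ we write
$$a^-=\sum_{l\leq i}a_lx^l,\qquad a^+=\sum_{l\geq i}a_lx^l,\qquad a[t]=\sum_l t^{(i-l)_+}a_lx^l,$$
so that
\begin{equation}\label{eq:limits} t^{-i}a[t](tx)=a^-(x)+O(t),\qquad a[t](x)=a^+(x)+O(t).\end{equation}
Let $a$ be general. After blowing up the point $x=t=0$, the maps $a[t]$ form a family of stable maps near $t=0$, with smooth total space. The central fiber is the union of the maps $a^-$ and $a^+/x^i$, glued at $[a_i]$, and this is a general point of $\Delta_i$. The family is transverse to $\Delta_i$, hence
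$$\ord_{\Delta_i}(\varphi)=2d\,v_i(F)-m\,v_i(\Res).$$
By (\ref{eq:limits}), each of the first two coordinates of $a[t]$ has $i$ roots of order $t$, and $d-i$ roots with finite non zero limits. The leading terms of all these roots are distinct. The product formula for the resultant gives $v_i(\Res)=i^2$. Therefore $\ord_{\Delta_i}(\varphi)=m\,b_i(F)$, and both statements follow.
\end{proof}

\paragraph{\bf Step 2. Collisions of points on a line.}
Let $N\geq 2$ and $\xi=(x_1,\ldots,x_N)$. We set $V=\prod_{j<l}(x_j-x_l)$ and $R=\C[x_1,\ldots,x_N,V^{-1}]$. For $J\subseteq\{1,\ldots,N\}$ let $\xi_J(t)$ be obtained from $\xi$ by multiplying by $t$ the entries $x_j$ with $j\in J$. For $0\neq G\in R$ let $o_J(G)$ be the order at $t=0$ of $G(\xi_J(t))$, for general $\xi$. In particular $o_J(V)=\binom{|J|}{2}$.

The next lemma is an affine form of the theorem of Keel and McKernan that the symmetric effective divisors of $\overline{M}_{0,n}$ are non negative combinations of boundary divisors \cite[Theorem 1.3]{KM}. We include a direct proof.

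\begin{lm}\label{lm:KM} Let $0\neq G\in R$ be homogeneous of degree $w$ and invariant under simultaneous translation of the variables. For $1\leq k\leq N$, the mean $\bar o_k$ of the numbers $o_J(G)$ with $|J|=k$ satisfies
$$\bar o_k\leq\frac{k(k-1)}{N(N-1)}\,w.$$
Equality holds if $G$ is a power of $V$.
\end{lm}
\begin{proof}
The last statement is clear. So we may multiply $G$ by a power of $V$ and assume that it is a polynomial.

Let $|J|=k+1$ and $o=o_J(G)$. Let $G_J$ be the part of $G$ of degree $o$ in the variables indexed by $J$, which is the lowest such part, and let $e_j$ be the degree of $G_J$ in $x_j$. The lowest part of the equation $\sum_{j=1}^N\partial_jG=0$ is $\sum_{j\in J}\partial_jG_J=0$. Hence $G_J$ is invariant under simultaneous translation of the variables indexed by $J$.

Give general values to the other variables, and substitute $x_j=1/(\tau-\tau_j)$ for $j\in J$, with general constants $\tau_j$. Then $G_J$ becomes a non zero rational function of $\tau$ with at most $\sum e_j$ poles. It vanishes at infinity to order at least $2o$, because we may subtract $1/\tau$ from all the $x_j$ with $j\in J$, and $x_j-1/\tau=O(\tau^{-2})$. Thus $\sum e_j\geq 2o$.

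The monomials of $G_J$ are monomials of $G$, so $o_{J\setminus\{j\}}(G)\leq o-e_j$. Therefore
$$\sum_{j\in J}o_{J\setminus\{j\}}(G)\leq (k+1)o-2o=(k-1)\,o_J(G).$$
Taking the mean over $J$ we find $\bar o_k\leq\frac{k-1}{k+1}\bar o_{k+1}$. Since $\bar o_N=w$, the lemma follows by descending induction.
\end{proof}

\paragraph{\bf Step 3. Interpolation coordinates.}
Fix $s\in\{1,2\}$ and put $N=\lceil d/s\rceil$. Let $\xi=(x_1,\ldots,x_N)$ have distinct entries. The {\em data} of $f\in W$ at $\xi$ are the following $d+1$ vectors of $E$:
\begin{itemize}
\item the values $P_j=f(x_j)$, for $1\leq j\leq N$;
\item the derivatives $Q_j=f'(x_j)$, for $1\leq j\leq N$, only if $s=2$;
\item the top coefficient $P_0=f(x_0)$, only if $d=sN$.
\end{itemize}
The matrix of this interpolation problem has determinant $\pm V^{s^2}$. So every $z\in E^{d+1}$ is the list of data of a unique $f_{\xi,z}\in W$, which is linear in $z$ with coefficients in $R$.

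Let $1\leq i\leq d-1$, let $k=\lceil i/s\rceil$ and let $J\subseteq\{1,\ldots,N\}$ have $k$ elements. We denote by $z_J(t)$ the list obtained from $z$ by multiplying $P_j$ by $t^i$ and $Q_j$ by $t^{i-1}$, for every $j\in J$. For $a\in W$ we denote by $\theta_\xi(a)\in E^{d+1}$ the list formed by the data of $a^-$ at the nodes $x_j$ with $j\in J$, and by the data of $a^+$ at the other nodes, including $x_0$ if $d=sN$.

\begin{lm}\label{lm:arc} Assume that the entries of $\xi$ are distinct and non zero. Then $\theta_\xi:W\to E^{d+1}$ is an isomorphism, and
$$f_{\xi_J(t),\,z_J(t)}=\sum_l t^{(i-l)_+}a_l(t)x^l$$
for a power series $a(t)$ with $a(0)=\theta_\xi^{-1}(z)$.
\end{lm}
\begin{proof}
The equation $\theta_\xi(a)=0$ imposes $sk$ zeros on $a^-$. It imposes $d+1-sk$ zeros on $a^+/x^i$, viewed as a form of degree $d-i$. We have $i=sk-1$ or $i=sk$. In the first case $a^-=0$, so $a_i=0$. Then $a^+/x^i$ has one more zero, at the origin, and it vanishes too. In the second case $a^+=0$, so $a_i=0$. Then $a^-$ has degree less than $sk$, and it vanishes too. Hence $\theta_\xi$ is an isomorphism.

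Now impose that $a[t]$ has data $z_J(t)$ at $\xi_J(t)$, and divide the equations relative to $j\in J$ by $t^i$ and $t^{i-1}$ respectively. By (\ref{eq:limits}) we get a square linear system in $a$, with coefficients in $\C[t]$, that reduces to $\theta_\xi(a)=z$ for $t=0$. This proves the second statement.
\end{proof}

Let $Z\subseteq E^{d+1}$ be a closed subvariety that is stable under multiplication of each of the $d+1$ vectors by a scalar. Choose a basis of $\C[Z]$ made of multihomogeneous elements $h$. For an invariant $F$ and for $z\in Z$ we can write
\begin{equation}\label{eq:expansion} F(f_{\xi,z})=\sum_h G_h(\xi)\,h(z),\qquad G_h\in R.\end{equation}

\begin{definition}
A pair $(\beta,\gamma)$ is a {\em weight} of $F$ on $Z$ if some $h$ with $G_h\neq 0$ has total degree $\beta$ in $Q_1,\ldots,Q_N$ and degree $\gamma$ in $P_0$. The degree in vectors that are not among the data is zero.
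\end{definition}

\begin{prop}\label{prop:main} Let $F$ be an invariant of degree $m$ and let $(\beta,\gamma)$ be a weight of $F$ on $Z$. Then for $1\leq i\leq d-1$ and $k=\lceil i/s\rceil$ one has $v_i(F)\leq u_i(\beta,\gamma)$, where
$$u_i(\beta,\gamma)=\frac kN\big(i(m-\gamma)-\beta\big)+\frac{k(k-1)}{N(N-1)}\Big(\beta+d\gamma-\frac{md}{2}\Big).$$
\end{prop}
\begin{proof}
For each $h$ let $\omega_J(h)$ be the integer such that $h(z_J(t))=t^{\omega_J(h)}h(z)$. By Lemma \ref{lm:arc} and (\ref{eq:arc}), the function
$$\sum_h G_h(\xi_J(t))\,t^{\omega_J(h)}h(z)$$
has order at least $v_i(F)$ for every $z\in Z$. The functions $h$ are linearly independent, so the same is true of each summand. Hence, whenever $G_h\neq 0$,
\begin{equation}\label{eq:oneJ} v_i(F)\leq\omega_J(h)+o_J(G_h).\end{equation}

Take $h$ with $G_h\neq0$ and with the degrees $(\beta,\gamma)$. Its total degree is $m$, so the mean of $\omega_J(h)$ over the sets $J$ with $k$ elements is $\frac kN\big(i(m-\gamma)-\beta\big)$.

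It remains to estimate the mean of $o_J(G_h)$. A translation of $x$ moves the nodes and does not change the data, so $G_h$ is translation invariant by (\ref{eq:affine}). The data of $f(\tau x)$ at $\xi/\tau$ are $P_j$, $\tau Q_j$ and $\tau^dP_0$. So (\ref{eq:affine}) also shows that $G_h$ is homogeneous of degree $\beta+d\gamma-md/2$. We conclude by taking the mean of (\ref{eq:oneJ}) and applying Lemma \ref{lm:KM}.
\end{proof}

For later use we record that
\begin{equation}\label{eq:monotone} u_i(\beta,\gamma)=u_i(0,0)-\frac{k}{N(N-1)}\big((N-k)\beta+\rho\gamma\big),\qquad \rho=i(N-1)-d(k-1).\end{equation}

\paragraph{\bf Step 4. The choice of the nodes.}
From now on in this section $r=d-1$, $s=2$ and $N=\lceil d/2\rceil$. The number of the vectors $P_j$, including $P_0$ if $d$ is even, is $n=\lfloor d/2\rfloor+1$. We take as $Z$ the irreducible variety of the lists in which these $n$ vectors are linearly dependent.

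\begin{prop}\label{prop:weight} Every invariant $F$ of degree $m$ has a weight $(\beta,\gamma)$ on $Z$ such that
\begin{enumerate}
\item[\it(a)] $\beta\geq m/2$ and $\gamma\geq(m-\beta)/(N+1)$, if $d$ is even;
\item[\it(b)] $\beta\geq (N+1)m/(2N+1)$ and $\gamma=0$, if $d$ is odd.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $d-n=N-1$. For $K\in S_n$, $L\in S_{d+2-n}$, $A\in E\otimes S_{N-1}$ and $B\in E\otimes S_{n-2}$ we set
$$\Phi(K,L,A,B)=F(KA+LB).$$
By Proposition \ref{prop:sylvester} a general $f\in W$ has the form $KA+LB$, so $\Phi\neq 0$. Let $\beta$ be the degree of $\Phi$ in $A$, and let $\Phi_\beta$ be its part of degree $\beta$ in $A$. The polynomial $\Phi_\beta$ is fixed by $SL(2)$. It is homogeneous of degree $\beta$ in $K$ and of degree $m-\beta$ in $L$, because scalars can be moved from $K$ to $A$ and from $L$ to $B$.

We first compare $\Phi_\beta$ with (\ref{eq:expansion}). Consider the forms $K$ with $n$ simple roots, namely $x_1,\ldots,x_N$ and, if $d$ is even, $x_0=\infty$. Their $SL(2)$-translates are dense in $S_n$, so $\Phi_\beta$ does not vanish identically for such $K$. The values $y_j=L(x_j)$ at these roots are $n$ independent linear forms in $L$. The data of $KA+LB$ at $\xi$ are
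$$P_j=y_jB(x_j),\qquad Q_j=K'(x_j)A(x_j)+(LB)'(x_j).$$
They belong to $Z$, since the $P_j$ lie in the span of the $n-1$ coefficients of $B$. Let $z^\circ\in Z$ be the list formed by the $P_j$ and by the vectors $K'(x_j)A(x_j)$.

As $L$, $A$ and $B$ vary, $z^\circ$ fills a dense subset of $Z$. Indeed the $N$ vectors $A(x_j)$ are arbitrary. The $n$ vectors $B(x_j)$ are subject only to one linear relation, whose coefficients are all non zero, and by varying the $y_j$ we obtain any relation with non zero coefficients.

Let $\tilde F_e(\xi,z)$ be the non zero part of (\ref{eq:expansion}) of highest degree $e$ in the $Q_j$. Then $\Phi(K,L,\tau A,B)=\tau^e\tilde F_e(\xi,z^\circ)+(\text{lower powers of }\tau)$. By density the leading coefficient is not identically zero. It follows that $e=\beta$ and that
\begin{equation}\label{eq:top}\Phi_\beta(K,L,A,B)=\tilde F_\beta(\xi,z^\circ).\end{equation}
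In particular $F$ has a weight with first entry $\beta$, and $\Phi_\beta$ depends on $L$ only through the $y_j$.

\noindent
{\it(a)}. Here $K$ and $L$ have the same degree, and $\Phi$ is symmetric under the exchange of $(K,A)$ and $(L,B)$. So its degree in $B$ is also $\beta$, and $2\beta\geq m$.

Fix $K$ as above, and $A$, $B$ such that $\Phi_\beta$ is a non zero function of $L$. This function is a form of degree $m-\beta$ in $y_0,\ldots,y_N$, so it has degree at least $(m-\beta)/(N+1)$ in some $y_j$. After applying an element of $SL(2)$ that sends $x_j$ to infinity, we may assume $j=0$. The variable $y_0$ occurs in $z^\circ$ only through $P_0=y_0B(x_0)$. By (\ref{eq:top}), $\tilde F_\beta$ has degree at least $(m-\beta)/(N+1)$ in $P_0$.

\noindent
{\it(b)}. Here $K\in S_N$ and $L\in S_{N+1}$. Fix $A$ and $B$ such that $\phi(K,L)=\Phi_\beta(K,L,A,B)$ is not identically zero. By (\ref{eq:top}) we have $\phi(K,L+\ell K)=\phi(K,L)$ for all $\ell\in S_1$. For $\ell_0,\ldots,\ell_N\in S_1$ put $M=\ell_0\cdots\ell_N$ and
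$$\Psi=\prod_{j=0}^N\phi(M/\ell_j,\,L).$$
This non zero polynomial is symmetric in the $\ell_j$ and homogeneous of degree $e_1=N\beta$ in each of them. Hence it is a polynomial $\Psi(M,L)$, homogeneous of degree $e_1$ in $M\in S_{N+1}$ and of degree $e_2=(N+1)(m-\beta)$ in $L$. It does not change if we add a multiple of $M$ to $L$. Therefore
$$\Psi(M+\tau L,\,L)=\Psi(M+\tau L,\,-M/\tau)=(-1)^{e_2}\tau^{e_1-e_2}\,\Psi(L+M/\tau,\,M).$$
If $e_1<e_2$, the left hand side is a polynomial in $\tau$ that tends to zero at infinity. Then $\Psi=0$, a contradiction. So $N\beta\geq(N+1)(m-\beta)$, as required.
\end{proof}

\paragraph{\bf Step 5. The upper bound.}
Let $F$ be an invariant of degree $m$. We prove that $b_i(F)\leq\sigma_i$ for all $i$. Since $b_i(F)=b_{d-i}(F)$, we may assume that $i\leq N$ if $d$ is even, and that $i$ is even if $d$ is odd. We put
$$(\beta_0,\gamma_0)=\Big(\frac m2,\frac{m}{2N+2}\Big)\ \text{ if }d=2N,\qquad(\beta_0,\gamma_0)=\Big(\frac{(N+1)m}{2N+1},0\Big)\ \text{ if }d=2N-1.$$
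Let $(\beta,\gamma)$ be the weight given by Proposition \ref{prop:weight}. We claim that $u_i(\beta,\gamma)\leq u_i(\beta_0,\gamma_0)$.

For odd $d$ this is immediate from (\ref{eq:monotone}). For even $d$ we have $\rho=2(N-k)$ if $i=2k$, and $\rho=N-i$ if $i=2k-1$. In both cases $0\leq\rho\leq2(N-k)$. Hence $(N-k)\beta+\rho(m-\beta)/(N+1)$ is a non decreasing function of $\beta$, and
$$(N-k)\beta+\rho\gamma\ \geq\ (N-k)\beta+\rho\,\frac{m-\beta}{N+1}\ \geq\ (N-k)\beta_0+\rho\gamma_0.$$
By (\ref{eq:monotone}) the claim follows. Substituting in the definition of $u_i$ we find
$$\frac{u_i(\beta_0,\gamma_0)}{m}=\begin{cases}
\dfrac{k\big((2N+1)(i-k)+N\big)}{2N(N+1)}&\text{if } d=2N,\\[3mm]
\dfrac{k\big((4N^2-2N-1)k+2N^2-2N-1\big)}{2N(N-1)(2N+1)}&\text{if } d=2N-1,\ i=2k.
\end{cases}$$
In each of the three cases of (\ref{eq:sigma}) this gives
\begin{equation}\label{eq:value}\frac{2d}{m}\,u_i(\beta_0,\gamma_0)-i^2=\sigma_i.\end{equation}
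So $b_i(F)\leq\sigma_i$ by Proposition \ref{prop:main}. By Proposition \ref{prop:class}, every prime divisor is then a non negative combination of $H-\sum\sigma_i\Delta_i$ and of the boundary divisors.

\vskip2mm
\paragraph{\bf Step 6. The class of $\Sigma$.}
It remains to show that $F_0\neq0$ and that $b_i(F_0)=\sigma_i$. We put $m=\deg F_0$ and we compute the expansion (\ref{eq:expansion}) of $F_0$.

Let $z\in Z$ and $f=f_{\xi,z}$. Let $\delta_j$ be the determinant of the $d$ vectors that remain in $z$ when $P_j$ is deleted. None of the $\delta_j$ vanishes identically on $Z$. Write the determinant $p_f(g)$ in the interpolation coordinates and expand it along the column of $g$. The cofactors of the $g'(x_j)$ vanish, because the $P_j$ are dependent. Hence
\begin{equation}\label{eq:quadrature} p_f(g)=\sum_j c_j\,g(x_j),\qquad c_j=\pm V^{-4}\delta_j,\end{equation}
where the sum includes $j=0$ if $d$ is even.

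If $d=2N$, by (\ref{eq:quadrature}) the catalecticant matrix equals ${}^t\!\Lambda\operatorname{diag}(c_0,\ldots,c_N)\Lambda$. Here $\Lambda$ has the rows $(0,\ldots,0,1)$ and $(1,x_j,\ldots,x_j^N)$, so $\det\Lambda=\pm V$. Therefore
$$F_0(f)=c_0\cdots c_NV^2=\pm V^{-4N-2}\,\delta_0\cdots\delta_N.$$
The weight of this term is $(N(N+1),N)=(\beta_0,\gamma_0)$.

If $d=2N-1$, by (\ref{eq:quadrature}) the form $K=\Can(p_f)$ vanishes at every $x_j$, and its top coefficient is $c_1\cdots c_NV^2$. So $K=c_1\cdots c_NV^2\prod(x-x_j)$. In (\ref{eq:defF0}) take $g$ with $g(x_N)=1$ and $g(x_j)=0$ for $j<N$. In the interpolation coordinates the matrix is block triangular, because the forms $x^lK$ vanish at the nodes. The block of their derivatives has determinant $\pm V\prod K'(x_j)=\pm V^{2N+3}(c_1\cdots c_N)^N$. Up to sign, the other block has the determinant $\eta$ of the first $N-1$ coordinates of $P_1,\ldots,P_{N-1}$. We obtain $c_NF_0(f)=\pm V^{2N-1}(c_1\cdots c_N)^N\eta$, that is
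$$F_0(f)=\pm V^{-4N^2+2N+3}\,(\delta_1\cdots\delta_{N-1})^N\,\delta_N^{N-1}\,\eta.$$
The weight of this term is $(N(N^2-1),0)=(\beta_0,\gamma_0)$.

In both cases $F_0(f_{\xi,z})=\pm V^\mu h(z)$ for an integer $\mu$ and a non zero multihomogeneous $h\in\C[Z]$ of weight $(\beta_0,\gamma_0)$. In particular $F_0\neq0$.

Now fix $i$ and $J$ as in Step 3. We claim that $\theta_\xi^{-1}(z)$ is a general point of $W$ when $\xi$ and $z\in Z$ are general. Let $\pi_j,\pi'_j\in S_d^*$ be the linear forms that give the entries $P_j,Q_j$ of $\theta_\xi$. By Lemma \ref{lm:arc} they are a basis of $S_d^*$. The partial derivatives of the map $(\xi,c)\mapsto\sum c_j\pi_j$ are the forms $\pi_j$ and $c_j\pi'_j$, so this map dominates $S_d^*$. Hence for a general $a\in W$ we have $p_a=\sum c_j\pi_j$, for some $\xi$ with distinct non zero entries and some $c\neq 0$. Since $p_a$ vanishes on the coordinates of $a$, the list $\theta_\xi(a)$ satisfies $\sum c_jP_j=0$, so it lies in $Z$. As $Z$ is irreducible, this proves the claim.

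Consequently, for general $\xi$ and $z\in Z$, the arc of Lemma \ref{lm:arc} gives equality in (\ref{eq:arc}). Thus $v_i(F_0)=\omega_J(h)+o_J(V^\mu)$ for every $J$ with $k$ elements. We take the mean over $J$ as in Proposition \ref{prop:main}. Lemma \ref{lm:KM} is now an equality, so $v_i(F_0)=u_i(\beta_0,\gamma_0)$. By (\ref{eq:value}) we get $b_i(F_0)=\sigma_i$, and Proposition \ref{prop:class} gives the class of $\Sigma$. Finally, $\Sigma$ and the boundary divisors are linearly independent by Proposition \ref{prop:known}. This completes the proof of Theorem \ref{thm:cone}. \qed

\vskip2mm
\paragraph{\bf Example.} For $d=3$ and $d=4$ we find $\Sigma\equiv\frac53H-\frac13\Delta_1$ and $\Sigma\equiv\frac32H-\frac12\Delta_1-\Delta_2$. These are the divisors $NL$ of plane cubics with the node on a fixed line and $NI$ of singular space quartics, in agreement with \cite{CC}. The first new cases are
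$$\Sigma\equiv\tfrac15(21H-9\Delta_1-16\Delta_2)\qquad\text{and}\qquad\Sigma\equiv2H-\Delta_1-2\Delta_2-2\Delta_3.$$
The former is the divisor of quintics in $\PP^4$ whose trisecant line meets a fixed plane. The latter is the divisor of sextics in $\PP^5$ that have a trisecant line.

\section{Digression: a bound for every $r$.}
We return to an arbitrary $r\geq2$. An invariant of $r+1$ forms is also an invariant of any larger number of forms, with the same numbers $b_i$. Hence
\begin{equation}\label{eq:inclusion}\Eff(X_{r,d})\subseteq\Eff(X_{d-1,d})\qquad\text{for }r<d,\end{equation}
as was observed in \cite{CHS}. The conditions given by Theorem \ref{thm:cone} and (\ref{eq:inclusion}) do not improve when $r$ decreases. Interpolating at a hyperplane section of the curve gives conditions that do.

\begin{thm}\label{thm:bound} If $\lambda H-\sum\lambda_i\Delta_i$ is a pseudoeffective class on $X_{r,d}$, then $\lambda\geq0$ and
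$$\lambda_i\leq\frac{r-1}{r+1}\cdot\frac{i(d-i)}{d-1}\,\lambda\qquad\text{for all }i.$$
\end{thm}
\begin{proof}
The inequalities define a closed convex cone that contains the boundary divisors. So it is enough to bound $b_i(F)$ for an invariant $F$ of degree $m$. After renumbering the coordinates we may assume that $F$ has degree at least $m/(r+1)$ in $f^0$.

We apply Step 3 with $s=1$, so that $N=d$ and $k=i$. Let $Z$ be the space of lists in which $P_1,\ldots,P_d$ have vanishing first coordinate. If $f$ is general and $\xi$ is the list of the roots of $f^0$, then the data of $f$ at $\xi$ lie in $Z$. Multiplying $f^0$ by a scalar does not change $\xi$ or $P_1,\ldots,P_d$, and it multiplies the first coordinate of $P_0$ by that scalar. Hence $F$ has a weight $(0,\gamma)$ on $Z$ with $\gamma\geq m/(r+1)$. Proposition \ref{prop:main} gives
$$v_i(F)\leq u_i(0,\gamma)=\frac{mi^2}{2d}+\frac{i(d-i)}{d(d-1)}\Big(\frac m2-\gamma\Big).$$
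Therefore $b_i(F)\leq\frac{i(d-i)}{d-1}\big(1-\frac{2}{r+1}\big)$.
\end{proof}

\paragraph{\bf Remark} For $r=d$ the bound reads $\lambda_i\leq\frac{i(d-i)}{d+1}\lambda$, and we recover the inequalities of \cite{CHS}. For $(r,d)=(2,4)$ the bounds $\frac13$ and $\frac49$ are attained, respectively, by the divisors $TR\equiv\frac34H-\frac14\Delta_1$ and $TN\equiv\frac94H+\frac14\Delta_1-\Delta_2$ of \cite{CC}.

The bound for $i=1$ is attained whenever $d=qr$ for an integer $q$. Indeed let $F$ be the determinant of the map $S_{q-1}^{\,r+1}\to S_{d+q-1}$ given by $(g_\nu)\mapsto\sum g_\nu f^\nu$. It is non zero for $f^\nu=x^{\nu q}$, it has degree $q(r+1)$ and it vanishes when $f_0=0$. So $b_1(F)\geq\frac{r-1}{r+1}$. This is the divisor of curves with unbalanced restricted tangent bundle. For the analogous role of unbalanced curves on the Quot scheme of parametrized curves, see Jow \cite{Jow}.

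\section{The anticanonical class}
For $r\geq d$ the class $-K_X$ of $X=X_{r,d}$ lies in the interior of the cone of \cite{CHS}, so it is big. Massarenti \cite{Mas} has proved that $X_{r,d}$ is of Fano type for $d=3,4$ and every $r$. Here we examine the range $r<d$. By Proposition \ref{prop:known}, $-K_X$ is a positive multiple of
$$H-\sum\kappa_i\Delta_i,\qquad\kappa_i=\frac{i(d-i)}{d+1}-\frac{4d}{(r+1)(d+1)}.$$

\subsection{Curves in $\PP^{d-1}$}
If $r=d-1$ we have $\kappa_i=(i(d-i)-4)/(d+1)$. By Theorem \ref{thm:cone}, $-K_X$ is pseudoeffective if and only if $\kappa_i\leq\sigma_i$ for all $i$, and it is big if and only if all these inequalities are strict.

\vskip2mm
\paragraph{\bf Case 1.} Let $d$ be even. The condition $\kappa_i\leq\sigma_i$ becomes $i(d-i)\leq4d+8$ for even $i$, and $i(d-i)\leq3d+7$ for odd $i$. We have $d^2/4<3d+7$ for $d\leq12$, with equality for $d=14$. Moreover $7(d-7)\geq3d+7$ for $d\geq14$, with equality only for $d=14$. So $-K_X$ is big for $d\leq12$, it lies on the boundary of the cone for $d=14$, and it lies outside the cone for $d\geq16$.

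\vskip2mm
\paragraph{\bf Case 2.} Let $d$ be odd. For even $i$ the condition $\kappa_i\leq\sigma_i$ becomes
$$i(d+1-i)\leq4(d+1)-8/d.$$
For $3\leq d\leq13$ it holds strictly, since then $(d+1)^2/4<4(d+1)-8/d$. For $d\geq15$ it fails for $i=8$, since then $8(d-7)\geq4(d+1)$.

\subsection{The general case}
Assume that $r<d$ and that $-K_X$ is pseudoeffective. Take $i=\lfloor d/2\rfloor$, so that $i(d-i)\geq(d^2-1)/4$. Theorem \ref{thm:bound} gives $(d-r)\,i(d-i)\leq2d(d-1)$. Hence $(d-r)(d+1)\leq8d$, and so $d-r\leq7$.

By (\ref{eq:inclusion}) we also have $\kappa_i\leq\sigma_i\leq i(d-i)/(d+2)$, which gives $(r+1)\,i(d-i)\leq4d(d+2)$. Since $r+1\geq d-6$, it follows that
$$(d-6)(d^2-1)\leq16d(d+2),$$
and this is false for $d\geq24$. The computations of this section prove the following theorem.

\begin{thm}\label{thm:anti} Let $2\leq r<d$ and $X=X_{r,d}$.
\begin{enumerate}
\item If $r=d-1$, then $-K_X$ is big if and only if $d\leq13$, and it is pseudoeffective if and only if $d\leq14$.
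\item If $d-r\geq8$ or $d\geq24$, then $-K_X$ is not pseudoeffective.
\end{enumerate}
\end{thm}
In particular, only finitely many of the spaces $X_{r,d}$ with $2\leq r<d$ carry an effective $\Q$-divisor $D$ such that $K_X+D\equiv0$.

\section{Concluding remarks}
Theorem \ref{thm:cone} and \cite{CHS} describe the effective cone of $X_{r,d}$ for all $r\geq d-1$. In this range a class $H-\sum\lambda_i\Delta_i$ is effective exactly when each $\lambda_i$ is at most a threshold. The thresholds are $i(d-i)/(d+1)$ for $r\geq d$, and they are the numbers $\sigma_i$ for $r=d-1$. One divisor reaches all of them at once.

The reason is visible in Step 6. In suitable interpolation coordinates the equation of $\Sigma$ is a single multihomogeneous term multiplied by a power of the Vandermonde determinant, so that every inequality in the proof becomes an equality. The same happens for the determinant of $d+1$ forms of degree $d$, which is the equation of the degenerate curves in $\PP^d$.

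\subsection{Future developments.}
The cone remains unknown for $2\leq r\leq d-2$ and $d\geq5$. Its description cannot always have the form above, because $\Eff(X_{2,4})$ has two extremal rays outside the boundary \cite[Theorem 1.2]{CC}. Proposition \ref{prop:main} applies to any condition on the nodes that is stable under rescaling of the data, and other choices of $Z$ may give further inequalities. We do not know whether, for fixed $r$ and large $d$, the bound of Theorem \ref{thm:bound} has the correct order of magnitude when $i$ is close to $d/2$.

\end{document}
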